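\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\begin{document}

\title[Centroids of sections in a half-space]{Convex bodies whose sections have their centroids in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge5$ we construct a convex body $K\subset\mathbb R^n$ with centroid at the origin such that the centroid of $K\cap E$ lies in the open half-space $\{x_n>0\}$ for every proper subspace $E\not\subset e_n^\perp$ of dimension at least four. For hyperplanes this is the theorem by which Myroshnychenko, Tatarko and Yaskin answered questions of Gr\"unbaum and Loewner. We prove that the dimension four is optimal for every $n\ge5$. We also show that their theorem fails in $\mathbb R^3$, and that it fails for bodies of revolution in $\mathbb R^4$.
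\end{abstract}

\maketitle

\section{Introduction}

For a compact convex set $K\subset\mathbb R^n$, let $|K|$ be its volume and let
$$
c(K)=\frac1{|K|}\int_K x\,dx
$$
be its \textit{centroid}, both computed in the affine hull of $K$. If $K$ is a convex body, denote by $\mu(K)$ the number of its hyperplane sections that have centroid $c(K)$. Gr\"unbaum \cite{Gr1} asked whether $\mu(K)\ge n+1$ always holds, and Loewner \cite[Problem 28]{F} asked for the least value $\mu(n)$ of $\mu(K)$ in dimension $n$.

Myroshnychenko, Tatarko and Yaskin \cite{MTY} proved that $\mu(n)=1$ for $n\ge5$. Their main theorem says more. In these dimensions there is a convex body $K$ with $c(K)=0$ such that
\begin{equation}\label{MTY}
\langle c(K\cap\xi^\perp),e_n\rangle>0\qquad\text{for all }\xi\in S^{n-1}\setminus\{\pm e_n\}.
\end{equation}
Their example is a body of revolution. Later Wang, Xiong and Yang \cite{WXY} used Morse theory to show that $\mu(n)=1$ for all $n\ge3$, but their theorem does not give \eqref{MTY}. Analogues of \eqref{MTY} hold for all $n\ge3$ in hyperbolic space and for $s$-concave functions; see Huang, Myroshnychenko, Tatarko and Yaskin \cite{HMTY}.

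All these results concern hyperplanes. In higher codimension there are always infinitely many sections with centroid $c(K)$, see \cite[Remark 2]{MTY}, so there is nothing to count. Property \eqref{MTY}, however, makes sense for sections of any dimension. We write $G(n,k)$ for the set of $k$-dimensional linear subspaces of $\mathbb R^n$.

\begin{problem}\label{Prob}
Let $1\le k\le n-1$. Is there a convex body $K\subset\mathbb R^n$ with $c(K)=0$ such that $\langle c(K\cap E),e_n\rangle>0$ for every $E\in G(n,k)$ not contained in $e_n^\perp$?
\end{problem}

The theorem of \cite{MTY} gives an affirmative answer when $k=n-1\ge4$. We solve Problem \ref{Prob} for every pair $(n,k)$ other than $(4,3)$: \textit{the answer is affirmative if and only if $k\ge4$}. Moreover, for $n\ge5$ one and the same body works for all $k=4,\dots,n-1$ (Theorem \ref{MainThm}). For $k\le3$ and $(n,k)\ne(4,3)$, even the non-strict inequalities force a body with centroid at the origin to be origin-symmetric (Theorems \ref{SmallThm} and \ref{ThreeThm}). In particular, no convex body in $\mathbb R^3$ with $c(K)=0$ satisfies \eqref{MTY}, although $\mu(3)=1$. For the remaining pair $(4,3)$ we obtain the same conclusion when $K\cap e_4^\perp$ is origin-symmetric, which covers bodies of revolution. Without this assumption we leave that case open.

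The threshold is the same as in the lower-dimensional Busemann--Petty problem. That problem has a negative answer for sections of dimension $k\ge4$ by Bourgain and Zhang \cite{BZ} (see also \cite{RZ}), and an affirmative answer for $k=2,3$ by recent work of Lin, Liu and Xiong \cite{LLX}. For $k\le\min\{3,n-2\}$ we reduce our question, which is about non-symmetric bodies, to the affirmative result by a convex hull argument. Planes in $\mathbb R^3$ require a separate, quantitative proof. The construction for $k\ge4$ is elementary and does not use the Fourier transform.

\section{Preliminaries}

A \textit{convex body} is a compact convex set with non-empty interior. All convex bodies below contain the origin in their interior. We write $\|x\|_K=\min\{\lambda\ge0:x\in\lambda K\}$ for the \textit{Minkowski functional} of $K$ and $\rho_K(x)=\|x\|_K^{-1}$, $x\neq0$, for its \textit{radial function}. The body is \textit{origin-symmetric} if $K=-K$. Bodies of revolution have the $x_n$-axis as their axis, $H$ denotes the hyperplane $e_n^\perp$, and $t_\pm=\max\{\pm t,0\}$.

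Call a convex body \textit{regular} if its boundary is of class $C^\infty$ and has positive curvature. Every convex body is a limit of regular bodies with the same orthogonal symmetries \cite[Section 3.4]{S}. A smooth, $C^2$-small perturbation of the radial function of a regular body again defines a regular body; cf.\ \cite[p.~96]{K}.

For $E\in G(n,k)$, $1\le k\le n$, put
$$
I_K(E)=\int_{K\cap E}x_n\,dx=|K\cap E|\,\langle c(K\cap E),e_n\rangle .
$$
In polar coordinates,
\begin{equation}\label{polar}
I_K(E)=\frac1{2(k+1)}\int_{S^{n-1}\cap E}\psi_k(\theta)\,d\theta,
\end{equation}
where $\psi_k$ is the even function
$$
\psi_k(x)=x_n\left(\rho_K^{k+1}(x)-\rho_K^{k+1}(-x)\right).
$$
We say that $K$ has \textit{property $(P_k)$} if $I_K(E)\ge0$ for all $E\in G(n,k)$.

We will use the following known facts.
\begin{enumerate}
\item[(a)] (Brunn) If $f(t)$ is the volume of the section of a convex body in $\mathbb R^{d+1}$ by the hyperplane $\{\langle x,\xi\rangle=t\}$, then $f^{1/d}$ is concave on its support.
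\item[(b)] (Gr\"unbaum \cite{Gr}) A closed half-space containing the centroid of a convex body in $\mathbb R^3$ contains at least $27/64$ of its volume.
\item[(c)] (Minkowski; see \cite[\S34]{BF}) The centroid of a planar convex body divides each chord through it in a ratio between $1/2$ and $2$.
\item[(d)] (See \cite{PTW} or \cite[Lemma 2.1]{WXY}.) The function $V(\xi)=|\{x\in K:\langle x,\xi\rangle\ge0\}|$ is of class $C^1$ on $S^{n-1}$, and its derivative at $\xi$ in a direction $y\in\xi^\perp$ equals $\int_{K\cap\xi^\perp}\langle x,y\rangle\,dx$.
\item[(e)] (See \cite{K}.) The spherical Radon transform $Rf(\xi)=\int_{S^{n-1}\cap\xi^\perp}f$ is self-adjoint, and it is injective on even continuous functions.
\end{enumerate}

We also need the affirmative part of the solution of the Busemann--Petty problem.

\begin{theorem}[\cite{Ga2}, \cite{Z}, \cite{LLX}]\label{BP}
Let $1\le k\le3$ and $k<n$. If $L_1,L_2\subset\mathbb R^n$ are origin-symmetric convex bodies and $|L_1\cap E|\le|L_2\cap E|$ for all $E\in G(n,k)$, then $|L_1|\le|L_2|$.
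\end{theorem}

The case $k=1$ is trivial. The cases $(n,k)=(3,2)$ and $(4,3)$ are due to Gardner \cite{Ga2} and Zhang \cite{Z}, and together they give $(4,2)$. The cases $k=2,3$, $n\ge5$ are proved in the preprint \cite{LLX}. Theorem \ref{BP} is used only in Section \ref{Small}, through the following standard consequence.

\begin{lemma}\label{dual}
Let $1\le k\le3$ and $k<n$. Let $\psi$ be an even continuous function on $S^{n-1}$ with $\int_{S^{n-1}\cap E}\psi\ge0$ for all $E\in G(n,k)$. Then $\int_{S^{n-1}}\psi\,\rho_L^{n-k}\ge0$ for every origin-symmetric convex body $L$.
\end{lemma}

\begin{proof}
Averaging rotations of $\psi$ against a smooth non-negative kernel preserves the hypothesis. So we may assume that $\psi$ is smooth, and also that $L$ is regular. For small $\varepsilon>0$ the formula $\rho_{L_\varepsilon}^k=\rho_L^k+\varepsilon\psi$ on $S^{n-1}$ defines an origin-symmetric convex body with $|L_\varepsilon\cap E|\ge|L\cap E|$ for all $E\in G(n,k)$. By Theorem \ref{BP},
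$$
0\le|L_\varepsilon|-|L|=\frac\varepsilon k\int_{S^{n-1}}\psi\,\rho_L^{n-k}+O(\varepsilon^2).
$$
Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{The case of small sections}\label{Small}

\begin{theorem}\label{SmallThm}
Let $1\le k\le3$, $k<n$, and let $K\subset\mathbb R^n$ be a convex body with property $(P_k)$. If $(n,k)$ is $(3,2)$ or $(4,3)$, assume in addition that $K\cap H$ is origin-symmetric. Then $\langle c(K),e_n\rangle\ge0$, with equality if and only if $K$ is origin-symmetric.
\end{theorem}

For $(3,2)$ the additional assumption will be removed in Section \ref{Three}. We first check that it holds automatically for all pairs other than these two.

\begin{lemma}\label{equator}
Let $k=1$ or $k\le n-2$. If $K$ has property $(P_k)$, then $K\cap H$ is origin-symmetric.
\end{lemma}

\begin{proof}
Fix $y\in H$ and a $k$-dimensional subspace $E\subset H$. For $t\in\mathbb R$ let $T_tx=x+t\langle x,y\rangle e_n$. The inequality $I_K(T_tE)\ge0$ means that
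$$
t\int_{\{x\in E:\ T_tx\in K\}}\langle x,y\rangle\,dx\ge0 .
$$
The integral is continuous in $t$. Letting $t\to0$ from both sides, we get $\int_{K\cap E}\langle x,y\rangle\,dx=0$. Thus the even function
$$
\theta\mapsto\langle\theta,y\rangle\left(\rho_K^{k+1}(\theta)-\rho_K^{k+1}(-\theta)\right)
$$
has integral zero over $S^{n-1}\cap E$ for every $k$-dimensional $E\subset H$. It therefore vanishes on $S^{n-1}\cap H$. This is immediate if $k=1$, and for $k\le n-2$ it follows from (e) applied in the $(k+1)$-dimensional subspaces of $H$. Since $y$ is arbitrary, the lemma follows.
\end{proof}

The next lemma supplies the symmetric convex body to which Lemma \ref{dual} will be applied.

\begin{lemma}\label{hull}
Suppose that $K\cap H$ is origin-symmetric. Put $K^-=K\cap\{x_n\le0\}$ and $L=\operatorname{conv}\left(K^-\cup(-K^-)\right)$. If $x\in K\cap L$ and $x_n>0$, then $x\in-K$.
\end{lemma}

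\begin{proof}
The point $x$ lies on a segment $[y,z]$ with $y\in K^-$ and $z\in-K^-$. The segment $[y,x]$ is contained in $K$ and meets $H$ at some point $w$. Since $K\cap H$ is symmetric, $w\in-K$. Hence $x\in[w,z]\subset-K$.
\end{proof}

\noindent{\it Proof of Theorem \ref{SmallThm}.}
The section $K\cap H$ is origin-symmetric, either by assumption or by Lemma \ref{equator}. Let $L$ be the origin-symmetric convex body from Lemma \ref{hull}. We now adapt Lutwak's comparison argument \cite{L}, in the pointwise form used by Zvavitch \cite{Zv}. By \eqref{polar} and Lemma \ref{dual},
$$
\int_Kx_n\|x\|_L^{k-n}\,dx=\frac1{2(k+1)}\int_{S^{n-1}}\psi_k\,\rho_L^{n-k}\ge0 .
$$
Therefore
\begin{align*}
\int_Kx_n\,dx&\ge\int_Kx_n\left(1-\|x\|_L^{k-n}\right)dx\\
&=\int_{\{x_n>0\}}x_n\left(\mathbf 1_K(x)-\mathbf 1_{-K}(x)\right)\left(1-\|x\|_L^{k-n}\right)dx .
\end{align*}
Let $x_n>0$. If $x\in K\setminus(-K)$, then $\|x\|_L>1$ by Lemma \ref{hull}. If $x\in(-K)\setminus K$, then $\|x\|_L\le1$ by the definition of $L$. So the last integrand is non-negative, and it is positive at almost every point of $\{x_n>0\}$ where $\mathbf 1_K\ne\mathbf 1_{-K}$. Hence $\int_Kx_n\,dx>0$ unless $K=-K$, and in the latter case $c(K)=0$.
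\qed

\section{The three-dimensional case}\label{Three}

Lemma \ref{equator} does not apply to planes in $\mathbb R^3$. Nevertheless, no symmetry assumption is needed there.

\begin{theorem}\label{ThreeThm}
Let $K\subset\mathbb R^3$ be a convex body with property $(P_2)$. Then $\langle c(K),e_3\rangle\ge0$, with equality if and only if $K$ is origin-symmetric.
\end{theorem}

In place of $\rho_L$ we will use weighted lengths of the chords of $K$ through the origin. The next two lemmas show that this is possible when the weight is not too unbalanced. For a bounded function $f$ on $\mathbb R$ that is of class $C^2$ near $0$, let
$$
D(f)=\int_0^\infty\frac{2f(0)-f(t)-f(-t)}{t^2}\,dt .
$$
This is the functional that governs the Busemann--Petty problem in $\mathbb R^3$; see \cite{GKS}.

\begin{lemma}\label{oneD}
Let $f\ge0$ be supported on a compact interval on which $f^{1/3}$ is concave, and let $f$ be positive and of class $C^2$ near $0$. If each of the half-lines $(-\infty,0)$ and $(0,\infty)$ carries at least $1/6$ of $\int f$, then $D(f)\ge0$.
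\end{lemma}

\begin{proof}
If $f'(0)=0$, then $f\le f(0)$ and the claim is clear. Otherwise, replacing $f(t)$ by $\alpha f(\gamma t)$ with $\alpha>0$ and $\gamma\ne0$, we may assume that $f(0)=1$ and $f'(0)=3$. Concavity gives $f(t)\le(1+t)_+^3$, and so
$$
\int_0^\infty f\le5\int_{-\infty}^0f\le\frac54 .
$$
Let $r=4/7$ and $f_1(t)=(1+t)^3\mathbf 1_{[-1,r]}(t)$. Since $(11/7)^4>6$, we have $\int_0^\infty f_1>5/4$. The difference $f_1-f$ is non-negative to the left of $r$ and non-positive to the right of $r$. Hence
$$
D(f)-D(f_1)=\int_{\mathbb R}\frac{f_1(t)-f(t)}{t^2}\,dt\ge\frac1{r^2}\int_0^\infty(f_1-f)\ge0 .
$$
Finally, direct integration gives
$$
D(f_1)=\frac1r-3\ln r-3r-\frac{r^2}2-\frac32=3\ln\frac74-\frac{319}{196},
$$
which is positive because $\ln(7/4)>0.55$ and $319/196<1.63$.
\end{proof}

\begin{lemma}\label{xray}
Let $C\subset\mathbb R^3$ be a convex body, and let $g:\mathbb R^3\to\mathbb R$ be a concave function that is non-negative on $C$. Suppose that $\int_{C\cap\Pi}g>\frac16\int_Cg$ for every half-space $\Pi$ whose boundary contains the origin. Put
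$$
X(x)=\int_{\mathbb R}(g\mathbf 1_C)(tx)\,dt,\qquad x\ne0 .
$$
Then $\int_{S^2}\psi X\ge0$ for every continuous function $\psi$ on $S^2$ with $R\psi\ge0$.
\end{lemma}

\begin{proof}
Approximate $C$ from inside by regular bodies, and replace $g$ by a mollification of $g$ plus a small constant. The hypotheses persist and $X$ is approximated uniformly on $S^2$. So we may assume that $C$ is regular and $g$ is smooth. Let $f_\xi(t)$ be the integral of $g$ over $C\cap\{\langle x,\xi\rangle=t\}$. This function is bounded, and it is smooth in $(\xi,t)$ for small $|t|$. By (a), applied to $\{(x,s):x\in C,\ 0\le s\le g(x)\}\subset\mathbb R^4$, the function $f_\xi^{1/3}$ is concave on its support. Thus $D(f_\xi)\ge0$ for all $\xi\in S^2$ by Lemma \ref{oneD}.

Since $R$ is self-adjoint, it remains to verify Radon's inversion formula in the form
\begin{equation}\label{inversion}
4\pi^2X(\theta)=\int_{S^2\cap\theta^\perp}D(f_\xi)\,d\xi,\qquad\theta\in S^2 .
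\end{equation}
Let $q_\varepsilon(t)=(\varepsilon^2-t^2)/(\varepsilon^2+t^2)^2$. Differentiating the identity
$$
\int_0^{2\pi}\frac{\varepsilon\,d\alpha}{\varepsilon^2+s^2\cos^2\alpha}=\frac{2\pi}{\sqrt{\varepsilon^2+s^2}}
$$
in $\varepsilon$, we get $\int_0^{2\pi}q_\varepsilon(s\cos\alpha)\,d\alpha=2\pi\varepsilon(\varepsilon^2+s^2)^{-3/2}$. Consequently
$$
\int_{S^2\cap\theta^\perp}\int_{\mathbb R}f_\xi(t)q_\varepsilon(t)\,dt\,d\xi
=\int_C\frac{2\pi\varepsilon\,g(x)\,dx}{\left(\varepsilon^2+|x|^2-\langle x,\theta\rangle^2\right)^{3/2}} .
$$
The kernel on the right is $4\pi^2$ times the Poisson kernel of the plane $\theta^\perp$, so the right side tends to $4\pi^2X(\theta)$ as $\varepsilon\to0$. On the left, $\int_0^\infty q_\varepsilon=0$, $|q_\varepsilon(t)|\le t^{-2}$ and $q_\varepsilon(t)\to-t^{-2}$. Hence the inner integral is uniformly bounded and tends to $D(f_\xi)$. This proves \eqref{inversion}.
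\end{proof}

\noindent{\it Proof of Theorem \ref{ThreeThm}.}
We assume that $\int_Kx_3\,dx\le0$ and show that $K=-K$. An invertible linear map that multiplies the third coordinate by a positive number affects neither the assumptions nor the conclusion. Using such a map, we move a lowest point of $K$ to $-e_3$, so that
$$
-e_3\in K\subset\{x_3\ge-1\}.
$$
Define the odd function
$$
\chi(t)=\max\left\{-1,\min\left\{1,\tfrac65t\right\}\right\}.
$$
Then $(1-\chi(x_3))\mathbf 1_K=g\mathbf 1_C$, where $C=K\cap\{x_3\le5/6\}$ and $g(x)=\min\{2,1-\frac65x_3\}$ is concave.

\smallskip
\textit{Step 1: $C$ and $g$ satisfy the hypothesis of Lemma \ref{xray}.}
Put
$$
v=|K\cap\{x_3\le0\}|,\qquad m_\pm=\int_K(x_3)_\pm\,dx,\qquad A(t)=|K\cap\{x_3=t\}| .
$$
By assumption $m_+\le m_-$, and $v\ge\frac{27}{64}|K|$ by (b). By (d), the derivative of $V$ at $\xi$ in the direction $e_3-\xi_3\xi$ equals $I_K(\xi^\perp)\ge0$. So $V$ does not decrease along the meridians from $-e_3$ to $e_3$, and
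\begin{equation}\label{Vmin}
V(\xi)\ge v\qquad\text{for all }\xi\in S^2 .
\end{equation}
In particular, $|K|-v\ge v$.

We claim that $A(0)\ge v$. Suppose not. Since $v=\int_{-1}^0A$, the function $A$ exceeds $A(0)$ somewhere in $[-1,0)$. By (a), $A\le A(0)$ on $[0,\infty)$, whence
$$
m_+\ge\frac{(|K|-v)^2}{2A(0)}\ge\frac{v^2}{2A(0)} .
$$
Also by (a), the set $\{t\le0:A(t)\ge A(0)\}$ is an interval $[t_0,0]\subset[-1,0]$. The function $U=A(0)\mathbf 1_{[-v/A(0),0]}$ has integral $v$. We have $A\ge U$ on $[t_0,0]$, $A\le U$ to the left of $t_0$, and $A<U$ on $(-v/A(0),-1)$. Therefore
$$
0<\int_{-\infty}^0(t-t_0)(A(t)-U(t))\,dt=\frac{v^2}{2A(0)}-m_- .
$$
This contradicts $m_+\le m_-$ and proves the claim.

By the claim, $\{t\le0:A(t)\ge v\}$ is an interval $[t_1,0]\subset[-1,0]$. Hence
$$
0\le\int_{-1}^0(t-t_1)(A(t)-v)\,dt=\frac v2-m_-,
$$
and so $m_+\le m_-\le v/2$. If $\Pi$ is a half-space whose boundary contains the origin, then \eqref{Vmin} gives
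$$
\int_{C\cap\Pi}g\ge v-\frac65m_+\ge\frac{2v}5,\qquad
\int_{C\setminus\Pi}g\le|K|-v+\frac65m_-\le|K|-\frac{2v}5 .
$$
Thus the fraction of $\int_Cg$ carried by $\Pi$ is at least $\frac{2v}{5|K|}\ge\frac{27}{160}>\frac16$.

\smallskip
\textit{Step 2: an integral inequality.}
For $z\in\mathbb R^2$ let
$$
a(z)=\rho_K(z,1),\qquad b(z)=\rho_K(-z,-1).
$$
These functions are positive, locally Lipschitz and $O(|z|^{-1})$ at infinity, and $b\le1$. We have to show that $a=b$. Since $\chi$ is odd,
$$
X(z,1)=\int_{-b}^a(1-\chi(t))\,dt=a+b-\int_b^a\chi .
$$
An even function $\Phi$ that is homogeneous of degree $-3$ satisfies $\int_{S^2}\Phi=2\int_{\mathbb R^2}\Phi(z,1)\,dz$. Thus Lemma \ref{xray} with $\psi=\psi_2$ and the assumption $\int_Kx_3\,dx\le0$ give, respectively,
$$
\int_{\mathbb R^2}(a^3-b^3)\left(a+b-\int_b^a\chi\right)dz\ge0,\qquad
\int_{\mathbb R^2}(a^4-b^4)\,dz\le0 .
$$
Since $\frac32(a^4-b^4)-(a^3-b^3)(a+b)=\frac12(a+b)(a-b)^3$, it follows that
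\begin{equation}\label{Lambda}
\int_{\mathbb R^2}\Lambda\,dz\le0,\qquad\text{where}\quad
\Lambda=\frac12(a+b)(a-b)^3+(a^3-b^3)\int_b^a\chi .
\end{equation}
Clearly $\Lambda>0$ where $a>b$. On the set $\{a<b\}$ the first term of $\Lambda$ is negative, and we estimate it by integrating by parts.

\smallskip
\textit{Step 3: the negative term.}
As $-e_3\in K$, we have $\|x-te_3\|_K\le\|x\|_K+t$ for $t\ge0$. For $\lambda\ge1$ this yields
\begin{align*}
\frac1{a(\lambda z)}&=\|\lambda(z,1)-(\lambda-1)e_3\|_K\le\frac\lambda{a(z)}+\lambda-1,\\
\frac\lambda{b(z)}&=\|(-\lambda z,-1)-(\lambda-1)e_3\|_K\le\frac1{b(\lambda z)}+\lambda-1 .
\end{align*}
Differentiating at $\lambda=1$, we obtain, almost everywhere,
$$
\langle z,\nabla a\rangle\ge-a-a^2,\qquad\langle z,\nabla b\rangle\le-b+b^2 .
$$
Let $Q=(a+b)(b-a)_+^3$. Then, almost everywhere,
\begin{align*}
\operatorname{div}(Qz)&=2Q+(b-a)_+^2\left[-(4a+2b)\langle z,\nabla a\rangle+(2a+4b)\langle z,\nabla b\rangle\right]\\
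&\le-2Q+2(b-a)_+^2\left(2a^3+a^2b+ab^2+2b^3\right).
\end{align*}
Integrate this over large discs. The boundary terms tend to zero because $Q=O(|z|^{-4})$, and so
$$
\int_{\mathbb R^2}Q\,dz\le\int_{\{a<b\}}(b-a)^2\left(2a^3+a^2b+ab^2+2b^3\right)dz .
$$
Together with \eqref{Lambda} this gives
\begin{equation}\label{final}
\int_{\{a>b\}}\Lambda\,dz+\int_{\{a<b\}}(b-a)^2(a^2+ab+b^2)\,\Gamma\,dz\le0,
\end{equation}
where
$$
\Gamma=\frac1{b-a}\int_a^b\chi-\frac{2a^3+a^2b+ab^2+2b^3}{2(a^2+ab+b^2)} .
$$

\smallskip
\textit{Step 4: $\Gamma>0$ where $a<b$.}
We first show that $b\le2a$. Fix $\theta\in S^2$ with $\theta_3>0$. The function $y\mapsto\langle c(K\cap\operatorname{span}\{\theta,y\}),y\rangle$ is odd and continuous on the circle $S^2\cap\theta^\perp$, so it has a zero. The centroid of the corresponding section is of the form $t\theta$, and $t\ge0$ by $(P_2)$. By (c), $\rho_K(-\theta)+t\le2(\rho_K(\theta)-t)$. Hence $b\le2a$.

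So, where $a<b$, the ratio $s=a/b$ lies in $[\frac12,1)$. For such $s$ we have $1-\frac65s\le\frac45(1-s)$. Since $b\le1$, we also have $\chi(bt)\ge b\chi(t)$ for $t\ge0$. Therefore
$$
\frac1{b-a}\int_a^b\chi\ge\frac b{1-s}\int_s^1\chi
=b\left(1-\frac{5\left(1-\frac65s\right)_+^2}{12(1-s)}\right)\ge b\left(1-\frac4{15}(1-s)\right).
$$
On the other hand,
$$
\frac{2a^3+a^2b+ab^2+2b^3}{2(a^2+ab+b^2)}=b\left(1-\frac{s(1+2s)}{2(1+s+s^2)}(1-s)\right)\le b\left(1-\frac27(1-s)\right),
$$
where the last inequality amounts to $(2s-1)(5s+4)\ge0$. Since $\frac27>\frac4{15}$, we get $\Gamma>0$.

Both integrands in \eqref{final} are thus positive, so the open sets $\{a>b\}$ and $\{a<b\}$ are empty. Hence $K=-K$.
\qed

\section{Main result}

\begin{theorem}\label{MainThm}
Let $n\ge5$. There is a regular convex body of revolution $K\subset\mathbb R^n$ with $c(K)=0$ such that
$$
\langle c(K\cap E),e_n\rangle\ge0\quad\text{for every subspace $E$ with }4\le\dim E\le n-1,
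$$
with equality if and only if $E\subset e_n^\perp$. The body $K$ can be chosen arbitrarily close, in the Hausdorff metric, to any given origin-symmetric convex body of revolution.
\end{theorem}

We first reduce the problem to one variable. For a convex body of revolution $K$, and for $k\ge4$ and $\tau\ge0$, put
$$
r_K(u)=\rho_K(e_1+ue_n),\qquad w_{k,\tau}(u)=(1-\tau u^2)_+^{\frac{k-3}2},\qquad u\in\mathbb R .
$$

\begin{lemma}\label{revolution}
Let $K$ be a convex body of revolution, let $4\le k\le n$, and let $E\in G(n,k)$, $E\not\subset H$. Let $p\in(0,1]$ be the length of the orthogonal projection of $e_n$ onto $E$, and put $\tau=p^{-2}-1$. Then $I_K(E)$ is a positive multiple of
$$
J_K(k,\tau)=\int_0^\infty u\left(r_K^{k+1}(u)-r_K^{k+1}(-u)\right)w_{k,\tau}(u)\,du .
$$
In particular, $c(K)=0$ if and only if $J_K(n,0)=0$.
\end{lemma}

\begin{proof}
Write $\rho_K(\theta)=\rho(\theta_n)$ for $\theta\in S^{n-1}$. On $S^{n-1}\cap E$ the coordinate $y=\theta_n$ has density proportional to $(1-y^2/p^2)_+^{(k-3)/2}$. So $I_K(E)$ is a positive multiple of
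$$
\int_{-1}^1y\,\rho^{k+1}(y)\left(1-\frac{y^2}{p^2}\right)_+^{\frac{k-3}2}dy .
$$
Substitute $y=u(1+u^2)^{-1/2}$. Then
$$
\rho(y)=r_K(u)\sqrt{1+u^2},\qquad1-\frac{y^2}{p^2}=\frac{1-\tau u^2}{1+u^2},\qquad dy=\frac{du}{(1+u^2)^{3/2}},
$$
and all powers of $1+u^2$ cancel. The last assertion is the case $E=\mathbb R^n$, since $c(K)$ lies on the axis.
\end{proof}

For an origin-symmetric convex body of revolution $M$ and an odd function $\phi\in C_c^\infty(\mathbb R)$, set
$$
B_M(\phi;k,\tau)=\int_0^\infty u\,\phi(u)\,r_M^{k+1}(u)\,w_{k,\tau}(u)\,du .
$$
Up to a positive factor, this is the first variation of $J$ at $M$. We will choose $M$ close to a body with a cylindrical belt. Cylinders are a familiar source of counterexamples to the Busemann--Petty problem; see \cite{P}, \cite{Ga1}. We also exploit the fact that the exponent $k+1$ is larger for the body than for its sections, as was done for $s$-concave functions in \cite{HMTY}.

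\begin{lemma}\label{profile}
Let $n\ge5$. Arbitrarily close to any origin-symmetric convex body of revolution there is a regular origin-symmetric body of revolution $M$ with the following property. There exist $\delta>0$ and an odd function $\phi_0\in C_c^\infty(\mathbb R)$, positive on $(0,\delta]$, such that
\begin{equation}\label{signs}
\begin{aligned}
&B_M(\phi_0;n,0)<0,\\
&B_M(\phi_0;k,\tau)>0\quad\text{for }4\le k\le n-1,\ \ 0\le\tau\le\delta^{-2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Intersect the given body with a solid cylinder about the $x_n$-axis whose radius is slightly less than the radius of the section by $H$. Call the result $M_0$, and let $r=r_{M_0}$. The function $r$ is continuous, constant near $0$, and tends to $0$ at infinity. Dilations do not affect \eqref{signs}, so we may assume that $r(0)=1$. Choose $0<u_1<\delta<u_2<u_3$ with $r(u_1)=r(u_2)=1$ and $r(u_3)=1/2$. Write $W_{k,\tau}=r^{k+1}w_{k,\tau}$, and consider the functionals
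$$
\ell_1(W)=W(u_1)-W(u_2),\qquad\ell_2(W)=3\cdot2^{n-1}W(u_3)-W(u_2).
$$
Then $\ell_1(W_{n,0})=0$ and $\ell_2(W_{n,0})=-1/4$.

Let $4\le k\le n-1$. The function $W_{k,\tau}(u)$ is jointly continuous in $(\tau,u)$, and $\ell_2(W_{k,0})=3\cdot2^{n-k-2}-1\ge1/2$. So there is $\tau_0\in(0,\delta^{-2})$ such that $\ell_2(W_{k,\tau})>0$ for all these $k$ and all $\tau\le\tau_0$. For every $\tau$ we have $\ell_2(W_{k,\tau})\ge-1$ and
$$
\ell_1(W_{k,\tau})=w_{k,\tau}(u_1)-w_{k,\tau}(u_2)\ge0 .
$$
Since $k>3$, the last difference is strictly positive for $\tau\in[\tau_0,\delta^{-2}]$, and hence bounded away from zero there. Thus, for $N$ large enough, $\ell=N\ell_1+\ell_2$ satisfies
$$
\ell(W_{n,0})<0,\qquad\ell(W_{k,\tau})>0\quad\text{for }4\le k\le n-1,\ \ 0\le\tau\le\delta^{-2}.
$$

The functional $\ell$ is a combination of three point masses, and the only negative one is at $u_2>\delta$. Replace them by narrow smooth bumps of the same masses, write the resulting density as $u\phi(u)$, and extend $\phi$ to an odd function. By compactness of the range of $\tau$, the inequalities \eqref{signs} hold for $M_0$ and $\phi$ if the bumps are narrow enough. Moreover, $\phi\ge0$ on $[0,\delta]$.

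Fix an odd function $\phi_1\in C_c^\infty(\mathbb R)$ that is non-negative on $[0,\infty)$ and positive on $(0,\delta]$. The inequalities persist for $\phi_0=\phi+\eta\phi_1$ with small $\eta>0$. They then also persist when $M_0$ is replaced by a sufficiently close regular origin-symmetric body of revolution $M$.
\end{proof}

\noindent{\it Proof of Theorem \ref{MainThm}.}
Take $M$, $\delta$ and $\phi_0$ from Lemma \ref{profile}, and $\phi_1$ from its proof. As in \cite{MTY}, we perturb $M$ by a one-parameter family of odd functions and use the parameter to place the centroid at the origin. For $\lambda\in[0,1]$ let $\phi_\lambda=(1-\lambda)\phi_0+\lambda\phi_1$, and define $K=K_{\lambda,\varepsilon}$ by
$$
\rho_K(\theta)=\rho_M(\theta)\left(1+\varepsilon\,\phi_\lambda\left(\frac{\theta_n}{\sqrt{1-\theta_n^2}}\right)\right),\qquad\theta\in S^{n-1}.
$$
The perturbation vanishes near $\pm e_n$, so it is smooth on the sphere. For all small $\varepsilon>0$ and all $\lambda\in[0,1]$, the body $K$ is therefore a regular convex body of revolution close to $M$. We have $r_K=r_M(1+\varepsilon\phi_\lambda)$, where $r_M$ is even and $\phi_\lambda$ is odd.

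If $\tau\ge\delta^{-2}$, then $w_{k,\tau}$ vanishes on $[\delta,\infty)$. Since $\phi_\lambda>0$ on $(0,\delta]$, it follows that $J_K(k,\tau)>0$. For $0\le\tau\le\delta^{-2}$ and $4\le k\le n$ we use the expansion
$$
J_K(k,\tau)=2(k+1)\,\varepsilon\,B_M(\phi_\lambda;k,\tau)+O(\varepsilon^3),
$$
which is uniform in $\lambda$ and $\tau$. Note that $B_M(\phi_1;k,\tau)>0$ for all $k$ and $\tau$. By \eqref{signs}, for $4\le k\le n-1$ the function $B_M(\phi_\lambda;k,\tau)$ has a positive minimum over $(\lambda,\tau)\in[0,1]\times[0,\delta^{-2}]$. Thus, for small $\varepsilon>0$,
$$
J_K(k,\tau)>0\qquad\text{for all }4\le k\le n-1,\ \ \tau\ge0,\ \ \lambda\in[0,1].
$$

The same expansion shows that, for small $\varepsilon$, the number $J_K(n,0)$ is negative at $\lambda=0$ and positive at $\lambda=1$. Fix such an $\varepsilon$, and choose $\lambda$ with $J_K(n,0)=0$. By Lemma \ref{revolution}, $c(K)=0$, and $\langle c(K\cap E),e_n\rangle>0$ whenever $4\le\dim E\le n-1$ and $E\not\subset H$. If $E\subset H$, then $K\cap E$ is a ball centered at the origin, and $c(K\cap E)=0$.
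\qed

\begin{corollary}\label{answer}
Let $1\le k\le n-1$ and $(n,k)\ne(4,3)$. Problem \ref{Prob} has an affirmative answer if and only if $k\ge4$. In the class of bodies of revolution this holds for all pairs $(n,k)$.
\end{corollary}

\begin{proof}
For $k\ge4$ apply Theorem \ref{MainThm}. For $k\le3$, a body as in Problem \ref{Prob} would be origin-symmetric by Theorem \ref{SmallThm} or Theorem \ref{ThreeThm}. All its central sections would then have centroid at the origin, a contradiction.
\end{proof}

\begin{remark}
Theorems \ref{SmallThm} and \ref{ThreeThm} apply with any unit vector in place of $e_n$. Let $k\le3$, $k<n$ and $(n,k)\ne(4,3)$, and suppose that $K\subset\mathbb R^n$ has no center of symmetry. Then $c(K)$ is an interior point of the convex hull of the centroids of the $k$-dimensional sections of $K$ through $c(K)$. By Theorem \ref{MainThm}, this statement is false whenever $4\le k\le n-1$.
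\end{remark}

\begin{remark}
Every convex body of revolution $K$ in $\mathbb R^3$ or $\mathbb R^4$ has $\mu(K)=\infty$. Thus five is the least dimension $n\ge3$ in which a body of revolution can be a counterexample to Gr\"unbaum's question. To see this, assume that $c(K)=0$ and $K\ne-K$. By Theorem \ref{SmallThm}, applied to $K$ and to $-K$, the continuous function $\xi\mapsto I_K(\xi^\perp)$ takes both signs. It depends only on $|\xi_n|$, so it vanishes at some $\xi\ne\pm e_n$. By symmetry, $c(K\cap\xi^\perp)$ is a multiple of the projection of $e_n$ onto $\xi^\perp$, and hence it is zero. Rotating $\xi$ about the axis gives infinitely many such sections.
\end{remark}

\begin{remark}
We do not know whether the symmetry of $K\cap e_4^\perp$ can be dropped from Theorem \ref{SmallThm} when $(n,k)=(4,3)$. This is the only case of Problem \ref{Prob} that is not settled here. The proof in Section \ref{Three} does not carry over: in $\mathbb R^4$ the functional $D(f)$ is replaced by $-f''(0)$, for which there is no analogue of Lemma \ref{oneD}.
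\end{remark}

\begin{thebibliography}{HMTY}

\bibitem[BF]{BF} T.~Bonnesen and W.~Fenchel, \textit{Theory of convex bodies}, BCS Associates, Moscow, ID, 1987.

\bibitem[BZ]{BZ} J.~Bourgain and G.~Zhang, \textit{On a generalization of the Busemann--Petty problem}, in: Convex Geometric Analysis, MSRI Publ. 34, 1998, 65--76.

\bibitem[F]{F} W.~Fenchel (ed.), \textit{Proceedings of the Colloquium on Convexity (Copenhagen, 1965)}, Copenhagen, 1967.

\bibitem[Ga1]{Ga1} R.~J.~Gardner, \textit{Intersection bodies and the Busemann--Petty problem}, Trans. Amer. Math. Soc. 342 (1994), 435--445.

\bibitem[Ga2]{Ga2} R.~J.~Gardner, \textit{A positive answer to the Busemann--Petty problem in three dimensions}, Ann. of Math. 140 (1994), 435--447.

\bibitem[GKS]{GKS} R.~J.~Gardner, A.~Koldobsky and T.~Schlumprecht, \textit{An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. 149 (1999), 691--703.

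\bibitem[Gr]{Gr} B.~Gr\"unbaum, \textit{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. 10 (1960), 1257--1261.

\bibitem[Gr1]{Gr1} B.~Gr\"unbaum, \textit{On some properties of convex sets}, Colloq. Math. 8 (1961), 39--42.

\bibitem[HMTY]{HMTY} Y.~Huang, S.~Myroshnychenko, K.~Tatarko and V.~Yaskin, \textit{On hyperbolic and functional analogues of questions of Gr\"unbaum and Loewner}, arXiv:2606.04482.

\bibitem[K]{K} A.~Koldobsky, \textit{Fourier analysis in convex geometry}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[LLX]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, \textit{An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem[L]{L} E.~Lutwak, \textit{Intersection bodies and dual mixed volumes}, Adv. Math. 71 (1988), 232--261.

\bibitem[MTY]{MTY} S.~Myroshnychenko, K.~Tatarko and V.~Yaskin, \textit{Answers to questions of Gr\"unbaum and Loewner}, arXiv:2404.15188.

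\bibitem[P]{P} M.~Papadimitrakis, \textit{On the Busemann--Petty problem about convex, centrally symmetric bodies in $\mathbb R^n$}, Mathematika 39 (1992), 258--266.

\bibitem[PTW]{PTW} Z.~Pat\'akov\'a, M.~Tancer and U.~Wagner, \textit{Barycentric cuts through a convex body}, arXiv:2003.13536.

\bibitem[RZ]{RZ} B.~Rubin and G.~Zhang, \textit{Generalizations of the Busemann--Petty problem for sections of convex bodies}, J. Funct. Anal. 213 (2004), 473--501.

\bibitem[S]{S} R.~Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem[WXY]{WXY} S.~Wang, G.~Xiong and K.~Yang, \textit{A complete solution to the Gr\"unbaum--Loewner centroid problems}, arXiv:2606.19865.

\bibitem[Z]{Z} G.~Zhang, \textit{A positive solution to the Busemann--Petty problem in $\mathbb R^4$}, Ann. of Math. 149 (1999), 535--543.

\bibitem[Zv]{Zv} A.~Zvavitch, \textit{The Busemann--Petty problem for arbitrary measures}, Math. Ann. 331 (2005), 867--887.

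\end{thebibliography}

\end{document}
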